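\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\def\be{\begin{eqnarray}}
\def\ed{\end{eqnarray}}
\def\non{\nonumber}

\begin{document}

\title{$SU(2)_X$ Vector DM from One Scalar Multiplet: Vacuum, Stability and Galactic Center Gamma-Ray Excess}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a local $SU(2)_X$ broken by one scalar multiplet leaves a gauge boson as the dark matter (DM). For a quadruplet we minimize the most general renormalizable potential exactly. The broken vacuum preserves $Z_3$ for all couplings except the $O(8)$-symmetric ones of the original proposal, for which the $Z_3$ vacuum is unstable at one loop. A dihedral symmetry of order 12 also survives, and it makes at least two dark species stable. We then prove that a multiplet of spin $N/2$ gives a single stable vector, protected by a discrete gauge symmetry, on an open set of couplings if and only if $N\geq 5$. In the vacua that we construct, the tree-level annihilation into Higgs bosons does not depend on $N$. The explanation of the Galactic Center gamma-ray excess by DM of about 70 GeV therefore carries over, and it satisfies the LZ limit for a scalar mixing angle below about $3\times10^{-3}$.
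\end{abstract}

\maketitle

The particle that makes up the dark matter (DM) has not been identified, although its density is known to one percent~\cite{Planck},
\be
\Omega_{\rm DM}h^2=0.120\pm0.001\,. \label{eq:omega}
\ed
Direct searches restrict its interactions with the standard model (SM). The LZ limit on spin-independent scattering off nucleons reaches $2.2\times10^{-48}$ cm$^2$ at a mass of 40 GeV~\cite{LZ}.

Among the indirect signals, the excess of GeV gamma rays from the Galactic Center~\cite{GH,Daylan,CCW} can be described by annihilation with roughly the thermal cross section. This is compatible with the direct searches if the DM annihilates into on-shell scalars that mix weakly with the Higgs boson~\cite{MSU,BGHM,EWH}.

Such a model must also explain why the DM is stable, and a discrete remnant of a gauge symmetry does so naturally~\cite{KW}. Chen and Nomura~\cite{CN} proposed to break a dark $SU(2)_X$ to $Z_3$ with a quadruplet. The DM is then a complex gauge boson $\chi_\mu$, and they found that a mass near 70 GeV describes the excess. They chose the direction of the vacuum expectation value (VEV) by hand, in a potential that does not depend on this direction.

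Several later studies bear on this model. Borah, Ma and Nanda~\cite{BMN} included the other quartic terms of the quadruplet. Taking a real $Z_3$-symmetric VEV, with reference to Ref.~\cite{ABL}, they found an additional $Z_2$. A real septet was studied in Ref.~\cite{septet}. Yuan {\it et al.}~\cite{Yuan} listed the operators, the possible discrete subgroups and the corresponding VEVs for multiplets of dimension up to 21. To our knowledge, the global minimum of the general quadruplet potential has not been derived, nor has it been decided which multiplets can leave the vector as the only DM.

In this paper we settle both questions. Our results are as follows.

(a) Take any renormalizable quadruplet potential whose global minimum breaks $SU(2)_X$. Unless the potential is $O(8)$ symmetric, the unbroken gauge group at every global minimum is exactly $Z_3$.

(b) The $O(8)$-symmetric potential is that of Ref.~\cite{CN}. Its $Z_3$ vacuum is unstable at one loop, and its true vacuum has no gauge remnant.

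(c) For generic couplings the quadruplet vacuum has a dihedral symmetry of order 12, and at least two dark species are stable.

(d) Call a vacuum {\it single-component} if all $SU(2)_X$ gauge bosons are massive and the only stable dark species is a vector charged under the unbroken gauge group. With one irreducible multiplet of spin $N/2$, the global minimum is single-component on a nonempty open set of renormalizable couplings if and only if $N\geq5$.

Except in (b), vacua and masses are computed at tree level, and the couplings are assumed to be perturbative. After proving these statements we apply them to the gamma-ray excess.

We first set up the model for a multiplet $\Phi$ of spin $j=N/2$. The Lagrangian is
\be
{\cal L}={\cal L}_{SM}+(D_\mu\Phi)^\dagger D^\mu\Phi-V(H,\Phi)-\frac14X^a_{\mu\nu}X^{a\mu\nu}\,,
\ed
where $D_\mu=\partial_\mu+ig_XT_aX^a_\mu$ and the Higgs potential is included in $V$. We write $T_\pm=T_1\pm iT_2$ and $\chi_\mu=(X^1_\mu-iX^2_\mu)/\sqrt2$. The eigenvectors of $T_3$ are $e_m$, with $T_\pm e_m=\sqrt{(j\mp m)(j\pm m+1)}\,e_{m\pm1}$. The conjugate multiplet
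\be
\tilde\Phi=e^{i\pi T_2}\Phi^*\,,\qquad \tilde\Phi_m=(-1)^{j-m}\Phi^*_{-m}\,,
\ed
transforms like $\Phi$, and conjugating twice gives $(-1)^N\Phi$. For even $N$ we impose $\tilde\Phi=\Phi$. For odd $N$ no reality condition is gauge covariant. In particular the quadruplet has eight real components, and the condition $\phi_{-i}=\phi_i^*$ of Ref.~\cite{CN} must be dropped.

The part of the potential that is independent of the direction of $\Phi$ is
\be
V_0=\mu^2H^\dagger H+\lambda(H^\dagger H)^2+\mu_\Phi^2\Phi^\dagger\Phi+\lambda_\Phi(\Phi^\dagger\Phi)^2+\lambda'\Phi^\dagger\Phi H^\dagger H\,. \label{eq:V0}
\ed
This is the whole potential in Ref.~\cite{CN}. At its minimum we write $H^\dagger H=v^2/2$ and $\Phi^\dagger\Phi=v_X^2/2$. The radial mode $\phi_r$ of $\Phi$ mixes with the SM Higgs field by an angle $\theta$, giving the 125 GeV boson $h$ and a second scalar $H^0$. The gauge boson masses follow from
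\be
Q_{ab}=\tfrac12\Phi^\dagger\{T_a,T_b\}\Phi\,,\qquad m_a^2=g_X^2v_X^2\,q_a\,, \label{eq:Q}
\ed
where $q_a$ are the eigenvalues of $Q$ for $\Phi^\dagger\Phi=1$.

To prove (a), we take $N=3$ and form the $4\times2$ matrix $\Sigma=(\Phi,\tilde\Phi)$. The kinetic term and $V_0$ are invariant under $\Sigma\to\Sigma U$, with $U$ in a global group $SU(2)'$ that commutes with $SU(2)_X$. For a doublet, this group underlies the custodial symmetry of Ref.~\cite{Hambye}. We define a real $3\times3$ matrix $M$ by $\Sigma^\dagger T_a\Sigma=\frac32M_{aA}\tau_A$, where $\tau_A$ are the Pauli matrices. Explicitly,
\be
M_{a1}+iM_{a2}=\tfrac23\tilde\Phi^\dagger T_a\Phi\,,\qquad M_{a3}=\tfrac23\Phi^\dagger T_a\Phi\,.
\ed
The gauge group rotates the index $a$ and $SU(2)'$ rotates the index $A$. The symmetric matrix $K=M^TM$ is therefore gauge invariant.

Every unit quadruplet can be brought by $SU(2)_X\times SU(2)'$ to the form
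\be
\Phi_\alpha=\cos\alpha\;e_{3/2}+\sin\alpha\;e_{-1/2}\,. \label{eq:normal}
\ed
This is the Cartan reduction for the symmetric space $G_2/SO(4)$~\cite{Wolf}, and it has a short direct proof. Choose the point of the orbit that maximizes ${\rm Re}\,\Phi_{3/2}$. It is orthogonal, in the real inner product, to the result of acting with any generator on $e_{3/2}$. The gauge generators give the directions $ie_{3/2}$, $e_{1/2}$ and $ie_{1/2}$, and $SU(2)'$ adds $e_{-3/2}$ and $ie_{-3/2}$. Only a real $\Phi_{3/2}$ and a complex $\Phi_{-1/2}$ remain. The transformation $e^{i\varphi(T_3-3/2)}$ belongs to the group and makes $\Phi_{-1/2}$ real.

With $c=\cos\alpha$ and $s=\sin\alpha$ we have $\tilde\Phi_\alpha=-c\,e_{-3/2}-s\,e_{1/2}$. The nonzero matrix elements needed for $M$ and $Q$ are
\be
&&\tilde\Phi_\alpha^\dagger T_+\Phi_\alpha=-2s^2\,,\qquad \tilde\Phi_\alpha^\dagger T_-\Phi_\alpha=-2\sqrt3\,cs\,,\qquad \Phi_\alpha^\dagger T_3\Phi_\alpha=\tfrac12(3c^2-s^2)\,,\non\\
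&&\Phi_\alpha^\dagger T_\pm^2\Phi_\alpha=2\sqrt3\,cs\,,\qquad \Phi_\alpha^\dagger T_3^2\Phi_\alpha=\tfrac14(9c^2+s^2)\,.
\ed
Together with $T_aT_a=15/4$, they give $M={\rm diag}(-n_1,n_2,n_3)$ and $Q={\rm diag}(q_1,q_2,q_3)$, where
\be
n_a=\frac13+\frac23\cos\Big(2\alpha-\frac{2\pi a}{3}\Big)\,,\qquad q_a=\frac54+\cos\Big(2\alpha-\frac{2\pi a}{3}\Big)\,. \label{eq:nq}
\ed
Since $\sum n_a=\sum n_a^2=1$, we have $n_1n_2+n_2n_3+n_3n_1=0$. Thus if one $n_a$ vanishes, a second one vanishes too. For every $\Phi\neq0$ it follows that
\be
{\rm Tr}\,K=(\Phi^\dagger\Phi)^2\,,\qquad \det M=0\ \Longrightarrow\ {\rm rank}\,M=1\,. \label{eq:key}
\ed

We can now write the general potential. The only quadratic invariant is $\Phi^\dagger\Phi$, and the center of $SU(2)_X$ forbids odd powers. The symmetric square of the quadruplet is ${\bf 7}+{\bf 3}$, its symmetric cube is ${\bf 10}+{\bf 6}+{\bf 4}$, and its symmetric fourth power contains one singlet. The numbers of invariants of type $\Phi^{4-p}\tilde\Phi^p$ with $p=0,\dots,4$ are thus $1,1,2,1,1$, in agreement with Ref.~\cite{Yuan}. The six functions $K_{AB}$ are linearly independent, because on the orbit of $e_{3/2}$ the matrix $K$ takes the value $ww^T$ for every unit vector $w$. They are therefore a basis, and the general quartic term is $\Lambda_{AB}K_{AB}$ with $\Lambda$ real and symmetric.

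An $SU(2)'$ redefinition diagonalizes $\Lambda$. We call its eigenvalues $\lambda_\Phi+\delta_1$, $\lambda_\Phi+\delta_2$ and $\lambda_\Phi$, in decreasing order. By Eq.~(\ref{eq:key}), every renormalizable potential then takes the form
\be
V=V_0+\delta_1K_{11}+\delta_2K_{22}\,,\qquad \delta_1\geq\delta_2\geq0\,. \label{eq:V}
\ed
It is $O(8)$ symmetric exactly when $\delta_1=0$.

Suppose $\delta_1>0$. The last two terms of Eq.~(\ref{eq:V}) are nonnegative, and they vanish for $\Phi\propto e_{3/2}$ with any norm. They must therefore vanish at a global minimum, where $v$ and $v_X$ are fixed by $V_0$ alone. The condition $K_{11}=0$ says that the first column of $M$ is zero. By Eq.~(\ref{eq:key}), $K=(\Phi^\dagger\Phi)^2ww^T$ for a unit vector with $w_1=0$. If $\delta_2>0$, then $w_2=0$ as well. If $\delta_2=0$, the $SU(2)'$ rotations about the first axis are symmetries of $V$, and we use them to set $w_2=0$.

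In both cases $K_{33}=(\Phi^\dagger\Phi)^2$, so the vector $\Phi^\dagger T_a\Phi$ has its maximal length $\frac32\Phi^\dagger\Phi$. Hence $\Phi$ is a highest-weight vector along some axis, and a gauge transformation gives
\be
\langle\Phi\rangle=\frac{v_X}{\sqrt2}\,e_{3/2}\,,\qquad m_\chi=\frac{\sqrt3}{2}g_Xv_X\,,\qquad m_{X^3}=\sqrt3\,m_\chi\,. \label{eq:vev}
\ed
A gauge transformation that fixes this VEV fixes the third axis, so it is $e^{i\varphi T_3}$ with $e^{3i\varphi/2}=1$. These elements form $Z_3$, which proves (a). The VEV assumed in Ref.~\cite{CN} is an $SU(2)'$ rotation of Eq.~(\ref{eq:vev}).

For (b) we set $\delta_1=\delta_2=0$. All directions are then degenerate at tree level, and the one-loop potential selects the vacuum~\cite{CW}. A similar lifting occurs for the quintet in Ref.~\cite{BFFH}. In Landau gauge the scalar loops respect $O(8)$. By Eq.~(\ref{eq:nq}), $\sum q_a=15/4$ and $\sum q_a^2=99/16$ do not depend on $\alpha$. The gauge loops therefore give
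\be
V_1={\rm const}+\frac{3g_X^4v_X^4}{64\pi^2}F\,,\qquad F=\sum_aq_a^2\ln q_a\,.
\ed
The $q_a$ are the roots of a cubic polynomial in which only the constant term varies, through
\be
p\equiv q_1q_2q_3=\frac{65+16\cos6\alpha}{64}\,.
\ed
For distinct roots, $dq_a/dp=1/\prod_{b\neq a}(q_a-q_b)$. With $f(q)=q^2\ln q$, the derivative $dF/dp$ is thus the second divided difference of $f'$:
\be
\frac{dF}{dp}=\frac12f'''(\xi)=\frac1\xi>0\,,\qquad \frac14\leq\xi\leq\frac94\,.
\ed
The $Z_3$ vacuum $\alpha=0$ is consequently a maximum in $\alpha$. The minimum lies at $\cos6\alpha=-1$, where the $n_a$ are $2/3$, $2/3$ and $-1/3$. There $M$ is invertible, so an unbroken gauge transformation must fix three independent vectors and lie in the center. The nontrivial element of the center reverses $\Phi$. No gauge symmetry survives, which proves (b).

Next we derive the spectrum and prove (c), taking the generic case $\delta_2>0$. In unitary gauge,
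\be
\Phi^T=(u,0,\eta,\zeta)\,,\qquad u=\frac{v_X+\phi_r}{\sqrt2}\,,\qquad \zeta=\frac{\zeta_1+i\zeta_2}{\sqrt2}\,,
\ed
and one finds
\be
\tilde\Phi^\dagger T_a\Phi=\big(-\sqrt3\,u\eta-\eta^2,\ -i\sqrt3\,u\eta+i\eta^2,\ 3u\zeta\big)\,.
\ed
To second order in $\eta$ and $\zeta$, this gives $K_{ii}=\frac23v_X^2|\eta|^2+v_X^2\zeta_i^2$ for $i=1,2$. Since $V_0$ is stationary in $\Phi^\dagger\Phi$, it adds nothing to these masses. We obtain
\be
m_{\zeta_i}^2=2\delta_iv_X^2\,,\qquad 3m_\eta^2=m_{\zeta_1}^2+m_{\zeta_2}^2\,. \label{eq:sum}
\ed

The map $\Phi\to i\Phi$ reverses the first two columns of $M$, and $\Phi\to\tilde\Phi$ reverses the first and third. Both leave Eq.~(\ref{eq:V}) invariant. Thus the quaternion subgroup of $SU(2)'$ is a symmetry of every renormalizable quadruplet model. Combined with gauge transformations, it gives two operations that fix the VEV,
\be
R:\ \Phi\to-ie^{i\pi T_3/3}\Phi\,,\qquad P:\ \Phi\to e^{-i\pi T_2}\tilde\Phi=\Phi^*\,.
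\ed
They obey $R^6=P^2=1$ and $PRP=R^{-1}$, and so generate the dihedral group of order 12. The gauge $Z_3$ is generated by $R^4$. The operation $P$ is a dark charge conjugation of the kind discussed in Ref.~\cite{GLM}. Table~\ref{tab:charges} shows the transformations. Each of the six irreducible representations of the group occurs exactly once in the dark sector.

\begin{table}[htbp]
\caption{Images of the dark fields under $R$ and $P$. The SM fields are invariant.}
\label{tab:charges}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & $\phi_r$ & $X^3$ & $\zeta_1$ & $\zeta_2$ & $\chi$ & $\eta$\\ \hline
$R$ & $\phi_r$ & $X^3$ & $-\zeta_1$ & $-\zeta_2$ & $e^{i\pi/3}\chi$ & $e^{-2i\pi/3}\eta$\\
$P$ & $\phi_r$ & $-X^3$ & $\zeta_1$ & $-\zeta_2$ & $-\bar\chi$ & $\eta^*$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The $Z_3$ symmetry makes at least one of $\chi$ and $\eta$ stable. If $\eta$ is stable, the lightest of $\chi$, $\zeta_1$ and $\zeta_2$ is a second stable species, because only these are odd under $R^3$. It remains to exclude the possibility that $\chi$ alone is stable. In that case every decay chain of $X^3$ would end in SM particles and a number of $\chi$ or $\bar\chi$. Two or more are too heavy, since $m_{X^3}<2m_\chi$. One is forbidden by $Z_3$, and none is forbidden by $P$. Then $X^3$ could not decay, which is a contradiction. This proves (c).

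The case of interest for vector DM is $m_{\zeta_i}>3m_\chi$. Equation~(\ref{eq:sum}) then gives $m_\eta>\sqrt6\,m_\chi$. The scalar $\eta$ decays into two vectors through the vertex $g_X^2v_X\eta\chi_\mu\chi^\mu$, and the $\zeta_i$ decay into three vectors by $\eta$ exchange. The stable species are exactly $\chi$ and $X^3$.

We turn to (d), and first exclude $N\leq4$. A doublet leaves no gauge remnant, and a triplet leaves a massless gauge boson. The quadruplet is excluded by (c), since every open set of couplings contains points with $\delta_2>0$. A real quintet is a traceless symmetric $3\times3$ matrix $S$. Because ${\rm Tr}\,S^4=\frac12({\rm Tr}\,S^2)^2$, only the term ${\rm Tr}\,S^3$ depends on its direction. At fixed norm this term is extremal when two eigenvalues coincide. A $U(1)$ is therefore unbroken whenever the cubic coupling is nonzero, and every open set contains such couplings.

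For $N\geq5$ we start from $V=V_0+\kappa W$ with $\kappa>0$, where
\be
W&=&(\Phi^\dagger\Phi)^2-\frac1{j^2}\sum_a(\Phi^\dagger T_a\Phi)^2\qquad(N\ {\rm odd})\,,\non\\
W&=&\frac{1}{bj^2}\Big[\Big(j^4+\frac{j^2}{2}\Big)(\Phi^\dagger\Phi)^2-{\rm Tr}\,Q^2\Big]\qquad(N\ {\rm even})\,, \label{eq:W}
\ed
and $b=j(2j-1)$. In $V_0$ we take $\lambda,\lambda_\Phi>0$ and $0<\lambda'^2<4\lambda\lambda_\Phi$, with both VEVs nonzero. For odd $N$ it is immediate that $W\geq0$, with equality only on highest-weight vectors. At fixed norm these form one gauge orbit.

For even $N$, so that $j\geq3$, the corresponding statement needs an estimate. Let $\Phi^\dagger\Phi=1$ and $D=j^2-Q_{33}\geq0$. Since $Q_{11}+Q_{22}=j+D$,
\be
bj^2W=bD-\frac32D^2-\frac12|\Phi^\dagger T_+^2\Phi|^2-2(Q_{13}^2+Q_{23}^2)\,. \label{eq:WD}
\ed
Choose the gauge in which $Q$ is diagonal and $Q_{33}$ is its largest eigenvalue. Then $D\leq b/3$, and $\Phi^\dagger T_+^2\Phi=Q_{11}-Q_{22}\equiv\Delta$. We claim that
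\be
\Delta^2<D(2b-3D)\qquad{\rm for}\quad 0<D\leq b/3\,. \label{eq:claim}
\ed

For $D\geq1/2$ we use $|\Delta|\leq j+D$. It is enough to show that the convex function
\be
y(D)=(j+D)^2-D(2b-3D)=4D^2-4j(j-1)D+j^2
\ed
is negative at both ends of the interval. Indeed, $y(1/2)=1+2j-j^2$ and $y(b/3)=j^2[9-4(2j-1)(j-2)]/9$ are negative for $j\geq3$.

For $D\leq1/2$ we write $\Phi=\Phi_0+\Phi_\perp$, where $\Phi_0$ contains the components $m=\pm j$. The weight $\epsilon=\|\Phi_\perp\|^2$ obeys $(2j-1)\epsilon\leq D$. The operator ${\cal O}=T_1^2-T_2^2$ has norm at most $j^2$, and ${\cal O}e_{\pm j}=\sqrt b\,e_{\pm(j-2)}$. For $j\geq3$ this gives $\Phi_0^\dagger{\cal O}\Phi_0=0$ and $\|{\cal O}\Phi_0\|\leq\sqrt b$. Hence
\be
|\Delta|\leq2\sqrt{b\epsilon}+j^2\epsilon\leq2\sqrt{jD}+\frac{j^2D}{2j-1}\leq\Big(\frac{2}{\sqrt3}+\frac{3}{5\sqrt2}\Big)j\sqrt D<1.6\,j\sqrt D\,.
\ed
On the other hand, $2b-3D\geq4j^2-2j-\frac32>3j^2$. This establishes Eq.~(\ref{eq:claim}). Thus $W>0$ unless $D=0$, in which case only the components $m=\pm j$ are present and $W=0$. Their phase can be removed by a $T_3$ rotation, so the zeros again form one gauge orbit.

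The global minimum is therefore $\langle\Phi\rangle=v_Xe_j/\sqrt2$ for odd $N$ and $\langle\Phi\rangle=v_X(e_j+e_{-j})/2$ for even $N$. Both are invariant under the group $Z_N$ generated by $e^{4\pi iT_3/N}$, which multiplies $\chi$ by $e^{4\pi i/N}\neq1$. Both have $q_a=(j/2,j/2,j^2)$, so
\be
m_\chi=\frac{\sqrt N}{2}g_Xv_X\,,\qquad m_{X^3}=\sqrt N\,m_\chi\,. \label{eq:massN}
\ed

Besides $\phi_r$, the physical scalars are the canonically normalized components $\varphi_k\propto\Phi_{j-k}$. Here $2\leq k\leq N$ for odd $N$, and $2\leq k\leq j$ for even $N$, with $\varphi_j$ real in the latter case. For odd $N$ we have $\Phi^\dagger T_3\Phi=j\Phi^\dagger\Phi-\sum k|\varphi_k|^2$, while $\Phi^\dagger T_\pm\Phi$ is quadratic in the $\varphi_k$. For even $N$, let $w_k$ be the fraction of the norm carried by $m=\pm(j-k)$. Then $D=\sum k(N-k)w_k$ and, at leading order, $|\Phi^\dagger T_+^2\Phi|^2=4bw_2$. The last term of Eq.~(\ref{eq:WD}) is of higher order in unitary gauge. The masses are thus
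\be
m_k^2=\frac{2\kappa v_X^2}{N}\,k\quad(N\ {\rm odd})\,,\qquad
m_k^2=\frac{2\kappa v_X^2}{N^2}\big[k(N-k)-2\delta_{k2}\big]\quad(N\ {\rm even})\,. \label{eq:mk}
\ed
They are positive and increase strictly with $k$.

Now choose $\kappa/g_X^2$ so large that $m_2>2m_\chi$ and $m_k-m_{k-1}>m_\chi$ for $k\geq3$. This is possible at weak coupling by taking $g_X$ small. The kinetic term lets $\varphi_k$ decay into $\varphi_{k-1}$ and one vector, with an amplitude proportional to the nonzero matrix element of $T_+$ between the two components. Likewise $\varphi_2$ decays into two vectors through $e_j^\dagger T_+^2e_{j-2}\neq0$. The decay $X^3\to\chi\bar\chi$ proceeds through the Yang-Mills vertex, and it is open because $\sqrt N>2$. The scalar $H^0$ decays into SM particles by mixing. The vector $\chi$ is the lightest particle with $Z_N$ charge, so it is stable and the vacuum is single-component.

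These properties survive when all other renormalizable couplings are switched on with small coefficients. The unperturbed quartic potential is strictly positive, its minima form one gauge orbit, and its Hessian is positive normal to this orbit. After a small perturbation, every global minimum can thus be gauge transformed into a small ball in the normal space at the old vacuum. The potential is strictly convex on this ball and has only one minimum there. The group $Z_N$ maps the ball to itself and hence fixes that minimum. Masses and amplitudes vary continuously, so the decays above remain open with nonzero rates. This completes the proof of (d).

If the intermediate scalars in the decay chain are allowed to be virtual, the weaker condition $m_k>km_\chi$ is enough. By Eq.~(\ref{eq:mk}), it reads
\be
\kappa>\frac{N^2m_\chi^2}{2v_X^2}\,. \label{eq:kappa}
\ed
For $N=3$ with $\delta_1=\delta_2=\kappa$, this is the condition $m_{\zeta_i}>3m_\chi$ used above.

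Having fixed the vacuum and the stable states, we consider the relic density, the direct detection and the gamma-ray flux. For the potentials in Eqs.~(\ref{eq:V}) and (\ref{eq:W}), the vacuum direction minimizes $V$ at every value of $\Phi^\dagger\Phi$. No vertex therefore joins a single heavy scalar to $h$ and $H^0$ alone. In unitary gauge there is also no cubic vertex joining $\chi$ and $\phi_r$ to a heavy scalar or to $X^3$, and no vertex joining a single $X^3$ to $h$ and $H^0$ alone. The tree-level annihilation into $H^0$, $h$ and SM particles, and the scattering off nucleons, are thus governed by $V_0$ and
\be
{\cal L}\supset m_\chi^2\Big(1+\frac{\phi_r}{v_X}\Big)^2\chi_\mu\bar\chi^\mu\,.
\ed
These amplitudes depend only on $m_\chi$, $m_{H^0}$, $v_X$ and $\theta$. They equal those of Ref.~\cite{CN}, with its gauge coupling replaced by $g_X\sqrt{N/3}$.

We take $m_{H^0}<m_\chi$ and small $\theta$, so that $\chi\bar\chi\to H^0H^0$ dominates and $H^0$ decays mainly into $b\bar b$. Let $r=m_{H^0}^2/m_\chi^2$. For particles at rest with polarizations ${\bf e}$ and ${\bf e}'$, the contact, $s$-, $t$- and $u$-channel diagrams add up to
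\be
{\cal M}=\frac{4m_\chi^2}{v_X^2}\Big[\frac{r^2-2r+4}{(4-r)(2-r)}\,{\bf e}\cdot{\bf e}'+\frac{2(1-r)}{2-r}({\bf e}\cdot{\bf n})({\bf e}'\cdot{\bf n})\Big]\,,
\ed
where ${\bf n}$ is the direction of an outgoing scalar. Because $\chi$ is complex, the Boltzmann equation for the total density and the gamma-ray flux both contain half of the $\chi\bar\chi$ cross section,
\be
(\sigma v)_{\rm eff}=\frac{m_\chi^2\sqrt{1-r}}{72\pi v_X^4}\;\frac{2(r^2-2r+4)^2+9(2-r)^4}{(4-r)^2(2-r)^2}\,. \label{eq:sv}
\ed
This agrees with Eq.~(2.15) of Ref.~\cite{EWH}, which treats a real vector with an imposed $Z_2$, when the VEV there is set to $2^{1/4}v_X$. The photon spectrum per annihilation is also the same. The doubled number of states only shifts $m_\chi/T$ at freeze-out by about $\ln2$, a 3\% effect. Reference~\cite{EWH} found broad regions in which that model gives both the relic density and the excess measured in Ref.~\cite{CCW}. Its gamma-ray fit therefore applies to the single-component vacua above, where no symmetry has to be imposed.

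The cross section for scattering off a nucleon of mass $m_n$ is
\be
\sigma_{\chi n}=\frac{\mu_{\chi n}^2}{\pi}\Big[\frac{f_nm_nm_\chi\sin\theta\cos\theta}{v\,v_X}\Big(\frac1{m_{H^0}^2}-\frac1{m_h^2}\Big)\Big]^2\,,
\ed
where $\mu_{\chi n}$ is the reduced mass and $f_n\simeq0.3$. As an example we take $(m_\chi,m_{H^0})=(70,60)$ GeV, one of the points in Ref.~\cite{CN}. In the $s$-wave approximation, Eq.~(\ref{eq:omega}) requires $(\sigma v)_{\rm eff}\simeq2.2\times10^{-26}$ cm$^3$/s~\cite{SDB}. This gives
\be
v_X\simeq350\ {\rm GeV}\,,\qquad g_X\simeq\frac{0.40}{\sqrt N}\,,\qquad \sigma_{\chi n}\simeq2.6\times10^{-43}\sin^2\theta\ {\rm cm}^2\,.
\ed
For $N=3$ we get $g_X\simeq0.23$, compared with the value 0.21 quoted in Ref.~\cite{CN} from a numerical calculation. The LZ limit is satisfied for $|\sin\theta|\lesssim3\times10^{-3}$. Thermal contact with the SM needs only $|\sin\theta|\gtrsim4\times10^{-7}$~\cite{EWH}.

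At this point Eq.~(\ref{eq:kappa}) requires $\kappa>0.18$, $0.51$ and $0.73$ for $N=3$, 5 and 6. The heavy scalars change the $H^0$ self-coupling by a relative amount of about $\sum m^4/(12\pi^2v_X^2m_{H^0}^2)$, summed over real fields~\cite{KKOSY}. Near the bound on $\kappa$, this is about 0.1 for $N=3$ and $N=6$. It is of order one for $N=5$, where Eq.~(\ref{eq:sv}) would need a loop correction.

For the quadruplet we must also consider the stable $X^3$. It is removed by the semi-annihilation $X^3\chi\to\chi H^0$. Take the initial particles at rest, with $X^3$ polarized along the outgoing $\chi$ and both $\chi$'s polarized along the same transverse axis. The $s$-channel diagram vanishes, and the other two give
\be
|{\cal M}|=\frac{2g_X|{\bf k}|}{v_X}\Big[\frac{m_{X^3}^2}{2m_{X^3}\omega-m_{H^0}^2}+\frac{2m_\chi^2}{2m_\chi\omega-m_{H^0}^2}\Big]\,,
\ed
where $(\omega,{\bf k})$ is the four-momentum of $H^0$. At our example point, the two configurations of this type alone contribute $\sigma v\simeq3(\sigma v)_{\rm eff}$. An $X^3$ is thus destroyed faster than a $\chi$, and their ratio can grow only through endothermic reactions. The least suppressed one is $\chi\bar\chi\to X^3H^0$, with a threshold of $0.59\,m_\chi$. For freeze-out at $T\simeq m_\chi/23$, we expect an $X^3$ fraction of order $e^{-0.59\times23}\sim10^{-6}$, which would not affect the gamma-ray flux. This is an estimate, not a solution of the coupled Boltzmann equations, and (a)--(d) do not depend on it.

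Finally, we compare our results with the closest earlier work. The group $Z_3\times Z_2$ of Ref.~\cite{BMN} is the subgroup generated by $R$, under which $X^3$ is neutral. The operation $P$, which stabilizes $X^3$, was not identified there. The mass relation in Eq.~(28) of that paper contains a parameter $x$ and agrees with Eq.~(\ref{eq:sum}) at $x=1$. Since $SU(2)'$ removes the angle that defines $x$, we find that Eq.~(\ref{eq:sum}) holds for all couplings. The case $N=6$ of our construction is the septet model of Ref.~\cite{septet}, and the possible $Z_N$-symmetric VEVs are listed in Ref.~\cite{Yuan}. We claim neither as new. What we add is the proof that these VEVs are global minima with a single stable species for every $N\geq5$, and that no smaller multiplet has this property. We have not refitted the gamma-ray data or updated the limits from dwarf galaxies, which apply here as in Ref.~\cite{EWH}.

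In summary, we have solved the vacuum problem of the $SU(2)_X$ quadruplet model for all renormalizable couplings. The $Z_3$ remnant is automatic except for the $O(8)$-symmetric potential, whose $Z_3$ vacuum is destabilized by gauge loops. The generic vacuum has a dihedral symmetry of order 12, obeys the mass sum rule of Eq.~(\ref{eq:sum}), and contains at least two stable species. A single gauge-protected vector is obtained from a multiplet of spin $N/2$, without tuning, exactly when $N\geq5$. The completed quadruplet model and these larger multiplets share the annihilation signal that has been used to explain the Galactic Center excess, and a small scalar mixing keeps them within the present direct detection limit.

\begin{thebibliography}{99}

\bibitem{Planck} N.~Aghanim {\it et al.} (Planck Collaboration), Astron. Astrophys. {\bf 641}, A6 (2020).

\bibitem{LZ} J.~Aalbers {\it et al.} (LZ Collaboration), arXiv:2410.17036.

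\bibitem{GH} L.~Goodenough and D.~Hooper, arXiv:0910.2998.

\bibitem{Daylan} T.~Daylan {\it et al.}, arXiv:1402.6703.

\bibitem{CCW} F.~Calore, I.~Cholis and C.~Weniger, arXiv:1409.0042.

\bibitem{MSU} A.~Martin, J.~Shelton and J.~Unwin, arXiv:1405.0272.

\bibitem{BGHM} A.~Berlin, P.~Gratia, D.~Hooper and S.~D.~McDermott, arXiv:1405.5204.

\bibitem{EWH} M.~Escudero, S.~J.~Witte and D.~Hooper, arXiv:1709.07002.

\bibitem{KW} L.~M.~Krauss and F.~Wilczek, Phys. Rev. Lett. {\bf 62}, 1221 (1989).

\bibitem{CN} C.-H.~Chen and T.~Nomura, arXiv:1501.07413.

\bibitem{BMN} D.~Borah, E.~Ma and D.~Nanda, arXiv:2212.11847.

\bibitem{ABL} A.~Adulpravitchai, A.~Blum and M.~Lindner, arXiv:0907.2332.

\bibitem{septet} {\it Hidden $SU(2)_D$ vector dark matter with a scalar septuplet}, arXiv:2209.01980.

\bibitem{Yuan} C.-X.~Yuan, Z.~Zhang, C.~Cai, Y.-L.~Tang and H.-H.~Zhang, arXiv:2405.16165.

\bibitem{Hambye} T.~Hambye, arXiv:0811.0172.

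\bibitem{Wolf} For this symmetric space see J.~A.~Wolf, J. Math. Mech. {\bf 14}, 1033 (1965).

\bibitem{CW} S.~Coleman and E.~Weinberg, Phys. Rev. D {\bf 7}, 1888 (1973); S.~Weinberg, Phys. Rev. D {\bf 7}, 2887 (1973).

\bibitem{BFFH} F.~Br\"ummer, G.~Ferrante, M.~Frigerio and T.~Hambye, arXiv:2307.10092.

\bibitem{GLM} C.~Gross, O.~Lebedev and Y.~Mambrini, arXiv:1505.07480.

\bibitem{SDB} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, Phys. Rev. D {\bf 86}, 023506 (2012).

\bibitem{KKOSY} S.~Kanemura, S.~Kiyoura, Y.~Okada, E.~Senaha and C.-P.~Yuan, arXiv:hep-ph/0211308.

\end{thebibliography}

\end{document}
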